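\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\title{A short proof that claw-free graphs need not be Schur positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matherne and Morales, and independently Prajapati, disproved the Stanley--Gasharov conjecture by finding two line graphs whose chromatic symmetric functions contain $s_{3333}$ with coefficients $-64$ and $-40$. We derive both values in about a page, with no computer, no list of colorings, and no inversion of the Kostka matrix. In four variables each function is a short polynomial in the elementary symmetric polynomials, and the Schur coefficient is the sum of its coefficients. Matherne and Morales also disproved a conjecture of Monical on saturated Newton polytopes. We do this by hand as well, using a new graph that is claw-free, which answers a question of theirs.
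\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph. Stanley \cite{St95} defined its \emph{chromatic symmetric function} by
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. A symmetric function is \emph{Schur positive} if none of its coefficients in the Schur basis is negative, and a graph is \emph{claw-free} if $K_{1,3}$ is not among its induced subgraphs. Stanley recorded the following conjecture and credited it to Gasharov.

\begin{conjecture}[Stanley--Gasharov {\cite[Conjecture 1.4]{St98}}]\label{conj:SG}
Every claw-free graph has a Schur positive chromatic symmetric function.
\end{conjecture}

For claw-free incomparability graphs this is a theorem of Gasharov \cite{Ga}, which Hikita \cite{Hi} strengthened to positivity in the elementary basis. For all claw-free graphs, Bayer--Castellano--Celano \cite{BCC} proved that the coefficients indexed by the shapes $(\lambda_1,\lambda_2,1,\ldots,1)$ are nonnegative.

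A second conjecture concerns the monomials that occur in $X_G$. A polynomial is \emph{SNP} (has \emph{saturated Newton polytope}) if every lattice point in the convex hull of its exponent vectors is itself an exponent vector.

\begin{conjecture}[Monical {\cite[Conjecture 2.37]{Mo}}]\label{conj:M}
Schur positivity of $X_G$ implies that all the polynomials $X_G(x_1,\ldots,x_k)$ are SNP.
\end{conjecture}

Matherne and Morales \cite{MM} refuted both conjectures. Their main result is that two line graphs $G_1$ and $G_2$ on $12$ vertices satisfy
\begin{equation}\label{eq:main}
[s_{3333}]X_{G_1}=-64,\qquad [s_{3333}]X_{G_2}=-40.
\end{equation}
The purpose of this note is to give a short proof of \eqref{eq:main}. In Section~\ref{sec:schur} we show that, in four variables,
\begin{align}
X_{G_1}&=64\,e_4^2\,(2e_2^2+e_1e_3-4e_4),\label{eq:G1}\\
X_{G_2}&=X_{G_1}+24\,e_4^2\,e_1^2e_2.\label{eq:G2}
\end{align}
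Each product of elementary symmetric polynomials here contains $s_{3333}$ exactly once. So the two coefficients are $64(2+1-4)$ and $-64+24$.

Section~\ref{sec:SNP} is independent of this proof. There we refute Conjecture~\ref{conj:M} by hand, using the line graph of a tree. Whether a claw-free counterexample exists was asked in \cite[Section 3]{MM}.

\subsection{Related work}
The graphs $G_1$ and $G_2$ are due to Matherne--Morales \cite{MM} and, independently, to Prajapati \cite{Pr}. In \cite{MM} the values \eqref{eq:main} are computed with {\tt SageMath}. The closest earlier argument is Prajapati's proof by hand for $G_1$. It bounds the size of a color class, tabulates $224$ stable partitions by type, passes to monomial coefficients, and inverts part of the Kostka matrix. We keep its starting observation, that with four colors the edges at a vertex of degree four use every color and the outer edges have two choices each. We replace the remaining steps by the evaluation of two sums, with three terms and two terms respectively. The same sums settle $G_2$, for which we know of no earlier proof without a computer. Wang--Zhang--Zhao \cite{WZZ} constructed infinite families of counterexamples. Like them, we use the fact that in $k$ variables a $k$-clique adds a full column to each Schur polynomial.

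The positivity argument in Section~\ref{sec:SNP} follows Pawlowski \cite{Pa}, who writes Schur coefficients as traces of products of two positive semidefinite operators. The possible sizes of color classes in edge colorings were studied by Folkman--Fulkerson \cite{FF} for bipartite graphs and by de Werra--Hertz--Kobler--Mahadev \cite{WHKM} for trees.

\section{The counterexamples to Schur positivity}\label{sec:schur}

The \emph{line graph} $L(H)$ has a vertex for each edge of $H$, and two of them are adjacent when the edges meet. Its proper colorings are thus the proper edge colorings of $H$. It is claw-free, because among three edges meeting a given edge, two meet it at the same end.

Our notation for symmetric functions is that of \cite[Chapter 7]{EC2}. Throughout this section we use only the variables $x_1,\ldots,x_4$. This does not affect the coefficient of $s_{3333}$, since the $s_\lambda$ with more than four rows become zero and the others stay linearly independent. For every partition $\mu$ of $4$ we have
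\begin{equation}\label{eq:pieri}
[s_{3333}]\,e_4^2e_\mu=[s_{1111}]\,e_\mu=1.
\end{equation}
Indeed, multiplication by $e_4=x_1x_2x_3x_4$ adds a column of height four to the shape of a Schur polynomial, and the Pieri rule builds a single column in only one way.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\begin{scope}
\draw (0,-1)--node[below left]{$A$}(-1,0)--node[above left]{$B$}(0,1)
 --node[above right]{$C$}(1,0)--node[below right]{$D$}(0,-1);
\draw (-1,0)--(-2.1,0.6)--(-2.1,-0.6)--cycle;
\draw (1,0)--(2.1,0.6)--(2.1,-0.6)--cycle;
\draw (0,1)--(0,1.8) (0,-1)--(0,-1.8);
\foreach \x/\y in {0/-1,-1/0,0/1,1/0,-2.1/0.6,-2.1/-0.6,2.1/0.6,2.1/-0.6,0/1.8,0/-1.8}
 \fill (\x,\y) circle (2pt);
\node at (-2,1.6) {$H_1$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (-0.6,-1.2)--node[left]{$A$}(-1,0)--node[above left]{$B$}(0,1)
 --node[above right]{$C$}(1,0)--node[right]{$D$}(0.6,-1.2)--cycle;
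\draw (-1,0)--(-2.1,0.6)--(-2.1,-0.6)--cycle;
\draw (1,0)--(2.1,0.6)--(2.1,-0.6)--cycle;
\draw (0,1)--(0,1.8);
\foreach \x/\y in {-0.6/-1.2,0.6/-1.2,-1/0,0/1,1/0,-2.1/0.6,-2.1/-0.6,2.1/0.6,2.1/-0.6,0/1.8}
 \fill (\x,\y) circle (2pt);
\node at (-2,1.6) {$H_2$};
\end{scope}
\end{tikzpicture}
\caption{The graphs $H_1$ and $H_2$. In the labeling of \cite{MM}, we have $B=(7,9)$, $C=(7,10)$ and $D=(8,10)$, while $A$ is $(8,9)$ in $H_1$ and $(1,9)$ in $H_2$.}
\label{fig:H}
\end{figure}

\begin{example}[First counterexample to Conjecture~\ref{conj:SG}]\label{ex:G1}
Take a $4$-cycle with consecutive edges $A,B,C,D$. Attach a triangle at each of the corners $AB$ and $CD$, and a pendant edge at each of the corners $BC$ and $DA$. Call the result $H_1$ (Figure~\ref{fig:H}), and let $G_1=L(H_1)$. We prove \eqref{eq:G1}.

Let $a,b,c,d\in\{1,2,3,4\}$ be the colors of $A,B,C,D$, and fix $a$ and $c$. The two triangle edges at the corner $AB$ take the two colors other than $a$ and $b$, in either order. So the four edges at this corner contribute $2e_4$, and the third side of the triangle has color $a$ or $b$. The pendant edge at $BC$ has any color but $b$ and $c$. Summing over $b$, these six edges contribute $2e_4W_{ac}$, where
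\[
W_{ac}=\sum_{b\ne a,c}(x_a+x_b)(e_1-x_b-x_c).
\]
In the same way, and independently, the other six edges contribute $2e_4W_{ca}$. Hence
\[
X_{G_1}=4e_4^2\sum_{a,c}W_{ac}W_{ca}.
\]
Up to renaming the colors there are only two sums to evaluate:
\begin{align}
W_{11}&=(x_1+x_2)(x_3+x_4)+(x_1+x_3)(x_2+x_4)+(x_1+x_4)(x_2+x_3)=2e_2,\notag\\
W_{12}&=2(x_1+x_3)(x_1+x_4).\label{eq:W12}
\end{align}
The four terms $W_{ac}W_{ca}$ with $a=c$ therefore add up to $16e_2^2$. For the other twelve, put
\[
u=x_1x_2+x_3x_4,\qquad v=x_1x_3+x_2x_4,\qquad w=x_1x_4+x_2x_3,
\]
so that $u+v+w=e_2$ and $uv+uw+vw=m_{211}=e_1e_3-4e_4$. Then
\[
W_{12}W_{21}=4\,(x_1+x_4)(x_2+x_3)\,(x_1+x_3)(x_2+x_4)=4(u+v)(u+w)=4(ue_2+vw).
\]
Each of $u,v,w$ plays the role of $u$ for four of the twelve pairs $(a,c)$, so these terms add up to $16(e_2^2+e_1e_3-4e_4)$. This proves \eqref{eq:G1}, and \eqref{eq:pieri} gives
\[
[s_{3333}]X_{G_1}=64\,(2+1-4)=-64.
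\]
\end{example}

\begin{example}[Second counterexample to Conjecture~\ref{conj:SG}]\label{ex:G2}
In $H_1$, detach $A$ from the corner $DA$ and reattach it to the free end of the pendant edge there. Call the result $H_2$ (Figure~\ref{fig:H}), and let $G_2=L(H_2)$. We prove \eqref{eq:G2}.

The only change in the line graph is that $A$ and $D$ are no longer adjacent. So $X_{G_2}-X_{G_1}$ counts the colorings of $G_2$ with $d=a$, and in these $c\neq a$. The first six edges contribute $2e_4W_{ac}$ as before, and the other six now contribute $2e_4(x_a+x_c)(e_1-x_a)$. By \eqref{eq:W12}, each of the three choices of $c$ gives
\[
W_{ac}\,(x_a+x_c)=2\prod_{j\ne a}(x_a+x_j)=2(e_1x_a^2+e_3).
\]
Hence
\[
X_{G_2}-X_{G_1}=24e_4^2\sum_a(e_1x_a^2+e_3)(e_1-x_a)=24e_4^2\,e_1(m_{21}+3e_3)=24e_4^2\,e_1^2e_2.
\]
This proves \eqref{eq:G2}, and \eqref{eq:pieri} gives
\[
[s_{3333}]X_{G_2}=-64+24=-40.
\]
The proof of \eqref{eq:main} is complete.
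\end{example}

\begin{remark}
As a check, expanding \eqref{eq:G1} gives $128m_{4422}+320m_{4332}+768m_{3333}$. These are the three coefficients obtained by enumeration in \cite{Pr}.
\end{remark}

\section{A claw-free counterexample to the SNP property}\label{sec:SNP}

We return to infinitely many variables. The following lemma gives Schur positivity without computing any coefficient. Its proof adapts the method of Pawlowski \cite{Pa}, and we claim no novelty for it.

\begin{lemma}\label{lem:tree}
If $T$ is a tree, then $X_{L(T)}$ is Schur positive.
\end{lemma}

\begin{proof}
Color the vertices of $T$ properly in black and white. Let $P$ be the group of permutations of $E(T)$ that preserve the black end of every edge, and define $Q$ likewise for the white ends. Writing $\cyc$ for cycle type, we claim that
\begin{equation}\label{eq:p}
X_{L(T)}=\sum_{\sigma\in P,\ \tau\in Q}\sgn(\sigma\tau)\,p_{\cyc(\sigma\tau)}.
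\end{equation}
The power sum $p_{\cyc(\pi)}$ enumerates the edge colorings $\kappa$, proper or not, with $\kappa\circ\pi=\kappa$. So the right side counts $\kappa$ with sign $\sgn(\sigma\tau)$ for each pair $(\sigma,\tau)$ such that $\kappa\circ\sigma=\kappa\circ\tau^{-1}$.

If $\kappa$ is not proper, then $\kappa\circ\rho=\kappa$ for some transposition $\rho$ in $P$ or in $Q$. The pairs then cancel under $\sigma\mapsto\rho\sigma$ or $\tau\mapsto\tau\rho$, respectively. Now let $\kappa$ be proper. The coloring $\kappa'=\kappa\circ\sigma=\kappa\circ\tau^{-1}$ has the same multiset of colors as $\kappa$ at every vertex. Thus the edges where $\kappa$ and $\kappa'$ differ form a forest without leaves, and so $\kappa'=\kappa$. Since $\kappa$ is proper, this forces $\sigma=\tau=1$, and \eqref{eq:p} follows.

By the Frobenius formula $p_{\cyc(\pi)}=\sum_\lambda\chi^\lambda(\pi)s_\lambda$, we obtain
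\[
[s_\lambda]X_{L(T)}=\chi^\lambda\Bigl(\sum_{\sigma\in P}\sgn(\sigma)\sigma\cdot\sum_{\tau\in Q}\sgn(\tau)\tau\Bigr).
\]
In a unitary representation with character $\chi^\lambda$, each of the two sums acts as a positive multiple of an orthogonal projection. The trace of their product is therefore nonnegative.
\end{proof}

The \emph{weight} of a coloring with colors $1,\ldots,k$ is the vector that records how often each color is used. The exponent vectors of $X_{L(T)}(x_1,\ldots,x_k)$ are the weights of the proper edge colorings of $T$.

\begin{example}[Counterexample to Conjecture~\ref{conj:M}]\label{ex:SNP}
Define a tree $T(d_1,d_2,d_3,d_4)$ as follows. Start with a \emph{central edge} and attach four edges, called \emph{spokes}, at each of its two ends. On each side, attach $d_j-1$ pendant edges to the far end of the $j$th spoke. The noncentral edges thus split into eight stars, with the $j$th spoke on each side lying in a star of $d_j$ edges. Let
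\[
T'=T(2,2,4,4),\qquad T''=T(3,3,3,4).
\]
Form a tree $T$ with $52$ edges by identifying a leaf of $T'$ with a leaf of $T''$. Then $L(T)$ is connected and claw-free, and $X_{L(T)}$ is Schur positive by Lemma~\ref{lem:tree}. We show that $X_{L(T)}(x_1,\ldots,x_5)$ is not SNP.

Consider two colorings. In the first, both central edges have color $5$ and the $j$th spokes have color $j$. In the second, both central edges have color $1$ and the $j$th spokes have color $j+1$. In each case, complete every star with the smallest colors not used by its spoke. A conflict at the identified leaf can be removed by exchanging the colors of two pendant edges in a star of $T''$. The resulting proper colorings have weights
\[
(16,16,12,6,2)\qquad\text{and}\qquad(18,14,12,4,4).
\]

Suppose that some proper coloring has their midpoint $(17,15,12,5,3)$ as its weight. Fix $t\in\{1,2,3,4\}$ and call an edge \emph{low} if its color is at most $t$. A star with $d_j$ edges has at most $\min(t,d_j)$ low edges. Over the sixteen stars, these bounds add up to $16,32,44,50$ for $t=1,2,3,4$.

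A low central edge adds $1$ to the bound, but it allows only $t-1$ low spokes at each of its ends. If $t$ of the $d_j$ in its tree are at most $t$, then on each side one of those $t$ stars has a spoke that is not low, and so falls short of its bound. In that case the net change in the bound is $1-2=-1$. This happens in $T'$ for $t=2,4$ and in $T''$ for $t=3,4$.

Let $a_t$ be $1$ if the central edge of $T'$ has color at most $t$, and $0$ otherwise. Define $b_t$ likewise for $T''$. Counting low edges for $t=1,2,3,4$ gives
\[
17\le16+a_1+b_1,\qquad 32\le32-a_2+b_2,\qquad 44\le44+a_3-b_3,\qquad 49\le50-a_4-b_4.
\]
Both $a_t$ and $b_t$ are weakly increasing in $t$. So the first two inequalities force $b_2=1$, and the third then forces $a_3=1$. Hence $a_4=b_4=1$, which contradicts the fourth. The midpoint is therefore not a weight, and Conjecture~\ref{conj:M} fails for $L(T)$.
\end{example}

\begin{remark}
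The counterexample to Conjecture~\ref{conj:M} in \cite{MM} is a different and smaller graph, with $12$ vertices. It contains claws, and its Schur positivity was verified by computer. We neither use nor reprove that computation.
\end{remark}

\section{How these proofs were found}

Each of $G_1$ and $G_2$ consists of two disjoint $4$-cliques and four more vertices. With four colors, the cliques reduce a problem of degree $12$ to one of degree $4$. The remaining quartic for $G_1$ is symmetric in $u,v,w$, the roots of Lagrange's resolvent cubic. The negative term in \eqref{eq:G1} comes from the classical coefficient $e_1e_3-4e_4$ of that cubic.

For Conjecture~\ref{conj:M}, Lemma~\ref{lem:tree} leaves only the task of finding a tree with a missing weight. The trees $T'$ and $T''$ were designed so that changing the color of the central edge from $5$ to $1$ shifts the first four partial sums of the weight by $(1,-1,1,-1)$ and $(1,1,-1,-1)$, respectively. Half of the total shift is a lattice vector, and the four inequalities of Example~\ref{ex:SNP} show that no coloring attains it.

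\end{document}
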